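# When does a random series inherit the regular variation of its noise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=\sum_{j\ge0}A_jZ_j$, where the $Z_j$ are i.i.d. regularly varying random vectors of index $\alpha$ and the $A_j$ are predictable random matrices. Hult and Samorodnitsky showed that $X$ inherits the regular variation of the noise under moment conditions on the $A_j$. We replace these by three conditions, which control big jumps, variance and drift. For every $\alpha>0$ and in all dimensions, they are sufficient for predictable coefficients and necessary for independent ones. They are therefore the weakest possible conditions on the laws of the two sequences. For centered noise with $\alpha>1$, they are also necessary for each predictable sequence whose partial sums are uniformly integrable. Examples show that neither $\alpha>1$ nor uniform integrability can be dropped.

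## 1. Introduction

Linear processes, solutions of stochastic recurrence equations and random sums all have the form

$$X=\sum_{j=0}^\infty A_jZ_j. \tag{1.1}$$

The noise variables $Z_j$ are i.i.d. copies of a random vector $Z$ in $\mathbb R^p$. The coefficients $A_j$ are random $d\times p$ matrices which may depend on the past of the noise, in a sense made precise in Section 2. When the noise is heavy tailed, one expects a large value of $X$ to come from one large $Z_j$. This paper determines when the tail of $X$ agrees with that prediction.

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\bar F(x)=P(|Z|>x)$. We assume throughout that $Z\in\mathrm{RV}(\mu,\alpha)$, that is,

$$\frac{P(x^{-1}Z\in\cdot)}{\bar F(x)}\xrightarrow{v}\mu(\cdot)\qquad\text{as }x\to\infty \tag{1.2}$$

on $[-\infty,\infty]^p\setminus\{0\}$. Here $\mu$ is a non-null Radon measure with no mass at infinity, homogeneous of order $-\alpha<0$. The series *inherits* this regular variation if it converges a.s. and

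$$\frac{P(x^{-1}X\in\cdot)}{\bar F(x)}\xrightarrow{v}E\Big[\sum\mu\circ A_j^{-1}(\cdot)\Big]. \tag{1.3}$$

For one term, the classical result is due to Breiman (1965). Series were studied by Resnick and Willekens (1991), Mikosch and Samorodnitsky (2000) and Wang and Tang (2006). Hult and Samorodnitsky (2008, Theorem 3.1) proved (1.3) for predictable coefficients, assuming that $EZ=0$ when $\alpha>1$ and that, for some $0<\varepsilon<\alpha$,

$$\begin{aligned}
&\sum E\big(\|A_j\|^{\alpha-\varepsilon}+\|A_j\|^{\alpha+\varepsilon}\big)<\infty &&\text{if }\alpha\in(0,1)\cup(1,2),\\
&E\Big(\sum\|A_j\|^{\alpha-\varepsilon}\Big)^{(\alpha+\varepsilon)/(\alpha-\varepsilon)}<\infty &&\text{if }\alpha\in\{1,2\},\\
&E\Big(\sum\|A_j\|^2\Big)^{(\alpha+\varepsilon)/2}<\infty &&\text{if }\alpha>2.
\end{aligned}\tag{1.4}$$

Balan (2014) extended their theorem to function-valued noise.

Other refinements concern scalar coefficients independent of the noise. Denisov and Zwart (2007) removed the $\varepsilon$ from Breiman's theorem under conditions on the slowly varying part of $\bar F$. Hazra and Maulik (2012) carried those conditions over to series; for $\alpha\ge1$ they require $\sum(EA_j^\alpha)^{1/(\alpha+\varepsilon)}<\infty$. Olvera-Cravioto (2012) combined moments of orders $\alpha\pm\varepsilon$ with a condition on the tail of $\sum A_j$, which is sharp for noise with positive mean. Gao et al. (2026) replace moments by other conditions on the laws of the weights. Several of these papers allow dependent noise, one-sided tail assumptions or wider classes of tails, which we do not consider. To our knowledge, no necessary and sufficient condition for (1.3) with general random coefficients has been given.

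We give one. As an illustration, let $d=p=1$, $EZ=0$ and $\alpha>2$, and let the coefficients be independent of the noise, with $\sum E|A_j|^\alpha<\infty$. Then the series inherits regular variation if and only if

$$\frac{E\big[1\wedge\sum\bar F(x/|A_j|)\big]}{\bar F(x)}\to\sum E|A_j|^\alpha\qquad\text{and}\qquad \frac{P(\sum A_j^2>x^2)}{\bar F(x)}\to0 .$$

For $1<\alpha<2$, and for $\alpha<1$ with no assumption on the mean, the first relation alone is necessary and sufficient.

Predictability makes the converse delicate, because later coefficients can react to a big jump and undo it. We show that this cannot produce (1.3) by accident in a uniformly integrable martingale with $\alpha>1$, and that it can when $\alpha\le1$.

Section 2 describes the framework and some examples. Section 3 states the results and applies them. The proofs are in Section 4.

## 2. Examples

We use the predictable framework of Hult and Samorodnitsky (2008): there is a filtration $(\mathcal F_j)_{j\ge0}$ such that, for all $j$,

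$$A_j\text{ is }\mathcal F_j\text{-measurable and }Z_j\text{ is }\mathcal F_{j+1}\text{-measurable}, \tag{2.1}$$

$$(Z_j,Z_{j+1},\dots)\text{ is independent of }\mathcal F_j. \tag{2.2}$$

**Example 2.1 (Linear process).** The marginal law of a moving average has the form (1.1), with coefficients that are deterministic or independent of the noise. In this case we may take all the $A_j$ to be $\mathcal F_0$-measurable.

**Example 2.2 (Stochastic recurrence equation).** Let $(\Phi_j,Z_j)$ be i.i.d. pairs, with $\Phi_j$ a square matrix. Put $A_0=\mathrm{Id}$ and $A_j=\Phi_0\cdots\Phi_{j-1}$. If (1.1) converges, its law is stationary for the recursion $X_{k+1}=\Phi_kX_k+Z_k$.

**Example 2.3 (Random sum).** If $N$ is a stopping time of $(\mathcal F_j)$, then $A_j=I\{j<N\}\,\mathrm{Id}$ gives $X=Z_0+\dots+Z_{N-1}$.

## 3. Convergence and tail behavior

Put $S_k=\sum_{j<k}A_jZ_j$ and $S^*=\sup_k|S_k|$. Let

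$$w(a)=\mu\{z:|az|>1\},\qquad m=E\sum w(A_j).$$

The limit in (1.3) is a Radon measure exactly when $m<\infty$, and **we assume this from now on**. Relation (1.3) implies

$$P(|X|>x)/\bar F(x)\to m. \tag{3.1}$$

Write $P_j$ and $E_j$ for conditioning on $\mathcal F_j$, and let $h(y)=y/\max(1,|y|)$. As in the three-series theorem, define for $x>0$

$$\Lambda(x)=\sum P_j(|A_jZ_j|>x),\qquad Q(x)=\sum E_j|h(A_jZ_j/x)|^2,\qquad B_k(x)=\sum_{j<k}E_jh(A_jZ_j/x).$$

Given the law of $Z$, these are functions of the coefficients alone. Let $B(x)=\lim_kB_k(x)$ and $B^*(x)=\sup_k|B_k(x)|$. We set $|B(x)|=B^*(x)=\infty$ where the limit does not exist. The conditions are as follows, with $x\to\infty$.

* **(J)** $E[1\wedge\Lambda(x)]/\bar F(x)\to m$.
* **(Q)** $P(Q(x)>\delta)=o(\bar F(x))$ for every $\delta>0$.
* **(B)** $P(|B(x)|>\delta)=o(\bar F(x))$ for every $\delta>0$.

Condition **(B\*)** is (B) with $B^*(x)$ in place of $|B(x)|$.

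We also consider the whole path $\mathbf S=(S_k)$, as an element of the space $\mathbf c$ of convergent sequences with the supremum norm. Let $e_j(y)=(yI\{k>j\})_{k\ge0}$. The path version of (1.3) states that the series converges a.s. and

$$\frac{Ef(\mathbf S/x)}{\bar F(x)}\to E\sum_j\int f(e_j(A_jz))\,\mu(dz) \tag{3.2}$$

for all bounded Lipschitz $f$ on $\mathbf c$ that vanish near the origin. By approximating indicators and using the homogeneity of $\mu$, one deduces (1.3) and

$$P(S^*>x)/\bar F(x)\to m. \tag{3.3}$$

**Theorem 3.1.** *Assume (2.1)–(2.2), and let $\alpha>0$.*

*(i) If* (J), (Q) *and* (B) *hold, then the series converges a.s. and (1.3) holds. If* (B\*) *also holds, then so does (3.2).*

*(ii) Suppose that $(A_j)$ is independent of $(Z_j)$, and that the affine hull of the support of $Z$ contains the origin. If the series converges a.s. and (3.1) holds, then* (J), (Q) *and* (B) *hold.*

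Thus, given the law of $(A_j)$ and the law of $Z$, the three conditions are necessary and sufficient for inheritance to hold under every joint law satisfying (2.1)–(2.2).

**Remark 3.1.** Call $\mu$ *full* if it is not concentrated on a proper linear subspace; this always holds when $p=1$. The assumption on the support in (ii) is automatic if $\mu$ is full or $EZ=0$. If it fails, fix $z_0$ in the support, compute $\Lambda$, $Q$ and $B_k$ from $Z-z_0$, and add $x^{-1}\sum_{j<k}A_jz_0$ to $B_k(x)$. Both parts then hold with the same proof, since the added sum cancels in $S_k-xB_k(x)$ and disappears under symmetrization.

The next theorem gives converses for one fixed predictable sequence.

**Theorem 3.2.** *Assume (2.1)–(2.2).*

*(i) Let $\alpha>1$ and $EZ=0$. Then* (J) *implies* (B\*), *and the following are equivalent:*

* *conditions* (J) *and* (Q) *hold;*
* *$(S_k)$ is uniformly integrable and its limit $X$ satisfies (3.1);*
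* *relation (3.3) holds.*

*(ii) Let $\alpha<2$ and let $\mu$ be full. Then* (J) *implies* (Q), *and (3.2) holds if and only if* (J) *and* (B\*) *hold.*

*(iii) Let $\alpha<1$ and let $\mu$ be full. Then* (J) *implies* (B\*), *and* (J) *is equivalent to (3.3).*

Outside these cases we claim only the converse in Theorem 3.1.

The conditions can be expressed through the norms $a_j=\|A_j\|$. Let $U(t)=E\min(|Z|^2,t^2)$. Terms with $a_j=0$ are omitted from sums.

**Corollary 3.1.** *Suppose that $\sum Ea_j^\alpha<\infty$, and that $EZ=0$ if $\alpha>1$. Assume that*

$$E\Big[1\wedge\sum\bar F(x/a_j)\Big]\Big/\bar F(x)\to\sum Ea_j^\alpha. \tag{3.4}$$

*If $\alpha\in(0,1)\cup(1,2)$, assume nothing more. If $\alpha=1$, assume* (B). *Otherwise assume*

$$P\Big(\sum a_j^2U(x/a_j)>x^2\Big)=o(\bar F(x))\qquad\text{if }\alpha=2, \tag{3.5}$$

$$P\Big(\sum a_j^2>x^2\Big)=o(\bar F(x))\qquad\text{if }\alpha>2. \tag{3.6}$$

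*Then* (J), (Q) *and* (B) *hold. If $\mu$ is full, these three conditions are equivalent to the stated assumptions.*

**Remark 3.2.** The theorem of Hult and Samorodnitsky follows. After decreasing $\varepsilon$ if necessary, each line of (1.4) implies the first one. Potter's bounds and dominated convergence then give (3.4). For $\alpha>2$, Markov's inequality gives (3.6). For $\alpha\in\{1,2\}$, apply Markov's inequality to

$$\sum E_j|h(A_jZ_j/x)|^\alpha\le E|Z|^{\alpha-\varepsilon}\,x^{\varepsilon-\alpha}\sum a_j^{\alpha-\varepsilon}.$$

Any improvement of (1.4) for norms alone has to use more of the law of $Z$ than its index:

**Proposition 3.1.** *Let $d=p=1$, $A_j\ge0$ and $\sum EA_j^\alpha<\infty$. Suppose that the series inherits regular variation from every noise sequence of index $\alpha$ that is independent of $(A_j)$, and centered if $\alpha>1$. Then (1.4) holds for some $\varepsilon$.*

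We now turn to examples.

**Example 3.1 (Pareto-like noise).** If $\bar F(x)\sim cx^{-\alpha}$, then $\bar F(t)\le Ct^{-\alpha}$ for all $t>0$. So (3.4) follows from $\sum Ea_j^\alpha<\infty$ by dominated convergence. Hence (1.4) is sufficient with $\varepsilon=0$ for all $\alpha\notin\{1,2\}$, and also for $\alpha=1$ if $Z$ is symmetric. For symmetric stable noise, compare the inequalities of Rosiński and Woyczyński (1985).

In Example 2.2 with such noise, $E\|\Phi_0\|^\alpha<1$ suffices when $\alpha\ne1$, with no centering. Indeed, for $\alpha>1$ both $Q(x)$ and $B^*(x)$ are at most $x^{-1}E|Z|\sum a_j$, and $E(\sum a_j)^\alpha<\infty$ by Minkowski's inequality.

**Example 3.2 (Random sum).** In Example 2.3, let $EN<\infty$. Then $\Lambda(x)=N\bar F(x)$, so (J) holds. Also $Q(x)=NU(x)/x^2$, and $x^2/U(x)$ is regularly varying with positive index. If $\alpha>1$, then $E\sum_{j<N}|Z_j|<\infty$, so $(S_k)$ is uniformly integrable. Theorem 3.2(i) gives the following.

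**Corollary 3.2.** *Let $\alpha>1$ and $EZ=0$, and let $N$ be any stopping time with $EN<\infty$. Then $P(x^{-1}S_N\in\cdot)/\bar F(x)\xrightarrow{v}EN\,\mu$ if and only if*

$$P\big(N>x^2/U(x)\big)=o(\bar F(x)).$$

The condition is automatic for $\alpha<2$. For $\alpha>2$ it reads $P(N>x^2)=o(\bar F(x))$, whereas (1.4) requires $EN^{(\alpha+\varepsilon)/2}<\infty$. For sufficient conditions on random sums, see also Borovkov and Borovkov (2008) and Denisov, Foss and Korshunov (2010).

**Example 3.3 (The truncation in (J) is needed).** Let $\alpha<2$, and let $Z$ be real and symmetric with $\bar F(x)\sim x^{-\alpha}/\log x$. Take $\Theta\ge1$ independent of the noise, with $E\Theta^{2\alpha}<\infty$ but $x^{2\alpha}P(\Theta>x)\log x$ unbounded. Put $A_j=\Theta I\{j<\lceil\Theta^\alpha\rceil\}$.

Considering $\Theta\le x^{2/3}$ and $\Theta>x^{2/3}$ separately gives $(1\wedge\Lambda(x))/\bar F(x)\le C\Theta^{2\alpha}$ for large $x$. So (J) and (1.3) hold. Nevertheless,

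$$\sum P(|A_jZ_j|>x)\ge\bar F(1)\,x^\alpha P(\Theta>x),$$

which is not $O(\bar F(x))$.

The last two examples show that the naive converse, that (1.3) forces the conditions for every predictable sequence, is false.

**Example 3.4 (The restriction $\alpha>1$ is needed).** Let $\alpha\le1$. Take $Y\ge0$ with $P(Y>x)\sim cx^{-\alpha}(\log x)^{-2}$ and $EY^\alpha=1$, and let $Z=Y-1$. Put $A_0=1$, $A_1=Z_0$ and $A_j=0$ otherwise. Then $X=Z_0Y_1$, where $Y_1=1+Z_1$.

Both factors exceed $\sqrt x$ with probability $o(\bar F(x))$. Conditioning on a factor that does not, and using dominated convergence, we get

$$\frac{P(X>x)}{\bar F(x)}\to EY^\alpha+E(Z^+)^\alpha,\qquad\frac{P(X<-x)}{\bar F(x)}\to E(Z^-)^\alpha.$$

Since $EY^\alpha=1$, this is (1.3). However, $\Lambda(x)\ge\bar F(1)$ on $\{|Z_0|>x\}$, so (J) fails by (4.4) below. For $\alpha=1$, the sequence $(S_k)$ is even a uniformly integrable martingale.

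**Example 3.5 (Uniform integrability is needed).** Let $\alpha>2$, let $Z$ be real and symmetric with a density, and let $Y$ be an $\mathcal F_0$-measurable copy of $Z$. The walk $W_k=\sum_{j<k}(j+1)^{-1/2}Z_j$ oscillates between $\pm\infty$, and its steps tend to zero. So $N_t=\inf\{k\ge1:|W_k-tY|\le1\}$ is a.s. finite.

Put $A_j=(j+1)^{-1/2}I\{j<N_t\}$. For each $t$, the map $s\mapsto N_s$ is a.s. constant near $t$. Hence $m=m(t)$ is continuous, with values in $[1,\sum_{k\ge1}k^{-\alpha/2}]$. Choose $t>0$ with $m(t)=t^\alpha$. Since $|X-tY|\le1$, (1.3) holds. But (J) and (Q) cannot both hold, for then Theorem 3.2(i) would give $E_0X=0$.

## 4. Proofs

As in Hult and Samorodnitsky (2008), we split the series into a finite part and a remainder; here the split is made at a stopping time (Section 4.1). Section 4.2 proves sufficiency for all $\alpha$ at once, using the good-$\lambda$ method of Burkholder and Gundy (1970); see also Burkholder (1973). The converses are in Sections 4.3–4.5. Section 4.6 proves Corollary 3.1 and Proposition 3.1, and Section 4.7 contains the auxiliary lemmas.

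Write $\xi_j=A_jZ_j$, and for $g\ge0$ put

$$\mathsf L[g(x)]=\limsup_{x\to\infty}g(x)/\bar F(x).$$

Then $\mathsf L[g(cx)]=c^{-\alpha}\mathsf L[g(x)]$. Constants $C$ do not depend on $n$ or $x$.

We use Karamata's theorem and Potter's bounds (Bingham, Goldie and Teugels (1987)). We also use two inequalities of Burkholder, Davis and Gundy (1972).

* Let $\psi$ be convex and increasing, with $\psi(0)=0$ and $\psi(2t)\le c\psi(t)$. Every martingale $(M_k)$ with $M_0=0$ satisfies
$$E\psi\Big(\big(\textstyle\sum|M_{k+1}-M_k|^2\big)^{1/2}\Big)\le C\,E\psi\big(\sup|M_k|\big).\tag{BDG1}$$
The case of $\mathbb R^d$ follows coordinatewise from the real case.
* For nonnegative random variables $t_j$ and $q\ge1$,
$$E\Big(\sum E_jt_j\Big)^q\le C_q\,E\Big(\sum t_j\Big)^q.\tag{BDG2}$$

### 4.1. Truncation

Let $\tau_n=n\wedge\inf\{j:\|A_j\|>n\}$. These are stopping times increasing to infinity, so $m_n=E\sum_{j<\tau_n}w(A_j)$ increases to $m$. Suppressing $n$, write

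$$H_k=S_{k\wedge\tau_n},\qquad R_k=S_k-H_k.$$

Let $H$ and $R$ be the limits of these sequences, when they exist, and let $H^*$ and $R^*$ be the suprema of their norms. Lemma 4.1 gives

$$P(|H|>x)/\bar F(x)\to m_n,\qquad P(H^*>x)/\bar F(x)\to m_n. \tag{4.1}$$

A superscript $(n)$ marks a quantity computed from the terms $\xi_jI\{j\ge\tau_n\}$. The terms with $j<\tau_n$ contribute at most

$$\beta_n(x)=nE\min(1,n|Z|/x) \tag{4.2}$$

to each of $\Lambda(x)$, $Q(x)$ and $|B_k(x)|$. This bound is deterministic and tends to zero as $x\to\infty$.

Put $\ell_n=\mathsf L[E(1\wedge\Lambda^{(n)}(x))]$ and $\lambda=\Lambda-\Lambda^{(n)}$. Since $\lambda(x)\le n\bar F(x/n)$, bounded convergence gives $E\lambda(x)/\bar F(x)\to m_n$. When $\beta_n\le1$,

$$\lambda+(1-\beta_n)(1\wedge\Lambda^{(n)})\le1\wedge\Lambda\le\lambda+1\wedge\Lambda^{(n)}.$$

So the ratio in (J) has lower limit at least $m$, and its upper limit equals $m_n+\ell_n$ for every $n$. Therefore

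$$\text{(J) holds if and only if }\ell_n\to0. \tag{4.3}$$

By (4.2) and Markov's inequality, (J) implies

$$P(\Lambda(x)>\delta)=o(\bar F(x))\qquad\text{for every }\delta>0. \tag{4.4}$$

### 4.2. Sufficiency

The main estimate concerns $D(x)=\sup_k|S_k-xB_k(x)|$.

**Proposition 4.1.** *Let $\xi_j$ be any $\mathcal F_{j+1}$-measurable random vectors for which* (Q) *holds. For $0<\varepsilon\le1$,*

$$\mathsf L[P(D(x)>\varepsilon x)]\le C_{\alpha,\varepsilon}\,\mathsf L[E(1\wedge\Lambda(x))].$$

**Proof.** Let $\ell=\mathsf L[E(1\wedge\Lambda(x))]$, which we may assume finite. For $0<y<x$ we have $|xh(v/x)-yh(v/y)|\le(x-y)I\{|v|>y\}$. Hence

$$D(x)\le D(y)+(x-y)\Lambda(y). \tag{4.5}$$

Fix $x$, and put $g(x)=P(D(x)>x)$ and $\delta=3^{-\alpha/2}/4$. Let $T_k=S_k/x-B_k(x)$ and $\sigma=\inf\{k:|T_k|>1\}$, so that $P(\sigma<\infty)=g(x)$. With $h_j=h(\xi_j/x)$, define the martingale

$$M_k=\sum_{j<k}(h_j-E_jh_j)\,I\Big\{\sum_{i\le j}E_i|h_i|^2\le\delta^2\Big\}.$$

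The indicator in the $j$th term is $\mathcal F_j$-measurable. Orthogonality of the increments gives $E|M_k-M_{k\wedge\sigma}|^2\le\delta^2g(x)$. By Doob's inequality,

$$P\Big(\sup_k|M_k-M_{k\wedge\sigma}|>1/2\Big)\le4\delta^2g(x). \tag{4.6}$$

On the event $\{\sup|\xi_j|\le\delta x,\ Q(x)\le\delta^2\}$ we have $T=M$, and the increments have norm at most $2\delta\le1/2$. If in addition $D(x)>2x$, then $\sigma<\infty$ and $|M_\sigma|\le3/2$, so the event in (4.6) occurs.

By (4.5), $D(3x)>3x$ and $\Lambda(x)\le1/2$ together imply $D(x)>2x$. Thus

$$g(3x)\le4\delta^2g(x)+r(x),$$

where

$$r(x)=P(\Lambda(x)>1/2)+P(\sup|\xi_j|>\delta x)+P(Q(x)>\delta^2).$$

Lemma 4.2 and (Q) give $\mathsf L[r]\le2(1+\delta^{-\alpha})\ell$.

Let $u=g/\bar F$. For large $x$ we have $\bar F(x)\le2\cdot3^\alpha\bar F(3x)$, and so

$$u(3x)\le\tfrac12u(x)+2\cdot3^\alpha\,r(x)/\bar F(x).$$

The function $u$ is bounded on bounded intervals. Iteration therefore yields $\mathsf L[g]\le4\cdot3^\alpha\,\mathsf L[r]$.

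Finally, put $y=\varepsilon x/2$. By (4.5), $D(x)>\varepsilon x$ implies $D(y)>y$ or $\Lambda(y)>\varepsilon/2$. The claim follows. □

**Proof of Theorem 3.1(i).** We have $Q(y)\le\max(1,x^2/y^2)Q(x)$ for all $x,y>0$. So (Q) implies that $\Lambda(y)\le Q(y)<\infty$ a.s. for every $y$.

By the conditional Borel–Cantelli lemma, only finitely many $|\xi_j|$ exceed $x$. The martingale $\sum(h_j-E_jh_j)$ has finite total conditional variance, and hence converges. Thus

$$S_k-xB_k(x)\text{ converges a.s., for every }x>0. \tag{4.7}$$

The probability that $(S_k)$ diverges is therefore $P(|B(x)|=\infty)$ for every $x$. By (B), it is zero.

Next, $|R|\le D^{(n)}(x)+x|B(x)|+x\beta_n(x)$. Apply Proposition 4.1 to the terms $\xi_jI\{j\ge\tau_n\}$. Together with (4.3) and (B), it gives

$$\lim_{n\to\infty}\mathsf L[P(|R|>\varepsilon x)]=0\qquad\text{for every }\varepsilon>0.$$

Let $f$ be bounded and Lipschitz on $\mathbb R^d$, and zero on $\{|y|\le2r\}$. For $\varepsilon<r$,

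$$|Ef(X/x)-Ef(H/x)|\le2\|f\|_\infty P(|R|>\varepsilon x)+\varepsilon\,\mathrm{Lip}(f)\,P(|H|>rx).$$

Divide by $\bar F(x)$, and let $x\to\infty$, then $n\to\infty$, then $\varepsilon\to0$. Lemma 4.1 and (4.1) give (1.3).

Under (B\*) we use $R^*\le D^{(n)}(x)+xB^*(x)+x\beta_n(x)$. The same argument, with $f$ defined on $\mathbf c$, gives (3.2). □

### 4.3. The converse for independent coefficients

We prove Theorem 3.1(ii). Let $\mathcal A=\sigma(A_j,j\ge0)$. Given $\mathcal A$, the vectors $H$ and $R$ are independent, and $P(|H|>\eta x\mid\mathcal A)\le n\bar F(\eta x/n^2)$. Hence, for $\eta>0$,

$$P(|H|>\eta x,\ |R|>\eta x)=o(\bar F(x)).$$

The events $\{|H|>(1+\eta)x,\ |R|\le\eta x\}$ and $\{|R|>(1+\eta)x,\ |H|\le\eta x\}$ are disjoint subsets of $\{|X|>x\}$. Using (3.1) and (4.1), and letting $\eta\to0$, we get

$$\mathsf L[P(|R|>x)]\le m-m_n. \tag{4.8}$$

Let $(Z_j')$ be a copy of the noise, independent of everything else. Use the filtration $\sigma(\mathcal A,Z_i,Z_i',\,i<j)$. Put

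$$\tilde\xi_j=A_j(Z_j-Z_j')I\{j\ge\tau_n\},\qquad\tilde V=\Big(\sum|\tilde\xi_j|^2\Big)^{1/2}.$$

For independent random signs $\epsilon_j$ and finitely many fixed vectors $y_j$, we have $E|\sum\epsilon_jy_j|^4\le3(\sum|y_j|^2)^2$. The Paley–Zygmund inequality then gives

$$P\Big(\Big|\sum\epsilon_jy_j\Big|^2\ge\tfrac14\sum|y_j|^2\Big)\ge\tfrac3{16}.$$

The sequences $(\tilde\xi_j)$ and $(\epsilon_j\tilde\xi_j)$ have the same law. Applying the last bound to partial sums and passing to the limit, we obtain

$$P(\tilde V>2x)\le\tfrac{16}3P\Big(\Big|\sum\tilde\xi_j\Big|\ge x\Big)\le\tfrac{32}3P(|R|\ge x/2).$$

Thus $\mathsf L[P(\tilde V>x)]\le C(m-m_n)$.

Let $\tilde\Lambda$ and $\tilde Q$ be computed from $(\tilde\xi_j)$. Lemma 4.5(i) and the identity $Q(x)=\int_0^12t\Lambda(tx)\,dt$ give

$$\Lambda^{(n)}(x)\le C\tilde\Lambda(x/C),\qquad Q^{(n)}(x)\le C\tilde Q(x/C).$$

By Lemma 4.4, both $\ell_n$ and $\mathsf L[P(Q^{(n)}(x)>\delta)]$ tend to zero as $n\to\infty$. In view of (4.2) and (4.3), this proves (J) and (Q).

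By (4.7), $B_k(x)$ converges a.s., and

$$|B(x)|\le\beta_n(x)+|R|/x+D^{(n)}(x)/x.$$

Condition (B) follows from (4.8) and Proposition 4.1 on letting $n\to\infty$. □

### 4.4. The case $\alpha>1$ with centered noise

We prove Theorem 3.2(i). Assume (J). Since $EZ=0$,

$$|E_jh(\xi_j/x)|\le E_j(|\xi_j|/x-1)^+=\int_1^\infty P_j(|\xi_j|>tx)\,dt.$$

The function $\Lambda^{(n)}$ is nonincreasing. Separating the event $\{\Lambda^{(n)}(x)>1\}$, we get

$$P\Big(\sum_{j\ge\tau_n}|E_jh(\xi_j/x)|>\delta\Big)\le E[1\wedge\Lambda^{(n)}(x)]+\frac1\delta\int_1^\infty E[1\wedge\Lambda^{(n)}(tx)]\,dt.$$

By Lemma 4.3, $\mathsf L$ of the right side is at most $C_\delta\ell_n$. So (4.2) and (4.3) give (B\*).

By Theorem 3.1(i), (J) and (Q) therefore imply (3.1) and (3.3). Relation (3.3) gives $ES^*<\infty$, hence uniform integrability, and also $\mathsf L[P(|X|>x)]\le m$.

It remains to show that uniform integrability and $\mathsf L[P(|X|>x)]\le m$ imply (J) and (Q). The idea is that any movement after time $\tau_n$ strictly increases the mean of a strictly convex function, and the tail assumption leaves no room for such an increase.

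Define

$$\psi(t)=\int_0^t\frac{s^\alpha}{1+s^\alpha}\,ds,\qquad c_\psi=\int_0^\infty\psi'(t)t^{-\alpha}\,dt<\infty,\qquad\phi(y)=\psi(|y|).$$

The function $\phi$ is strictly convex and continuously differentiable, and its gradient is bounded. Put

$$\Delta(u,v)=\phi(v)-\phi(u)-\langle\nabla\phi(u),v-u\rangle\ge0.$$

Since $(S_k)$ is a uniformly integrable martingale, $H=E[X\mid\mathcal F_{\tau_n}]$. Hence

$$E\Delta(H/x,X/x)=E\phi(X/x)-E\phi(H/x).$$

Lemma 4.3 gives $\mathsf L[E\phi(X/x)]\le mc_\psi$. Fatou's lemma and (4.1) give $\liminf E\phi(H/x)/\bar F(x)\ge m_nc_\psi$. Therefore

$$\mathsf L[E\Delta(H/x,X/x)]\le c_\psi(m-m_n).$$

The function $\Delta(u,\cdot)$ increases along rays starting at $u$. By compactness, for each $K$ there is $c_K>0$ such that $\Delta(u,v)\ge c_K$ whenever $|u|\le K$ and $|v-u|\ge1$. Consequently,

$$\mathsf L[P(|R|>x)]\le mK^{-\alpha}+c_K^{-1}c_\psi(m-m_n).$$

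Letting $n\to\infty$ and then $K\to\infty$ shows that $\mathsf L[P(|R|>x)]\to0$.

Doob's inequality for the submartingale $(|R_k|-x)^+$ gives

$$P(R^*>2x)\le\int_1^\infty P(|R|>tx)\,dt.$$

By Lemma 4.3, $\mathsf L[P(R^*>x)]\to0$ as well.

Let $V=(\sum_{j\ge\tau_n}|\xi_j|^2)^{1/2}$. Since $\psi(2t)\le2^{\alpha+1}\psi(t)$, we may use (BDG1). With Lemma 4.3 it gives

$$\psi(1)\,\mathsf L[P(V>x)]\le C\,\mathsf L[E\psi(R^*/x)]\le Cc_\psi\,\mathsf L[P(R^*>x)]\to0.$$

Lemma 4.4, (4.2) and (4.3) now yield (J) and (Q). □

### 4.5. The case $\alpha<2$ with a full limit measure

We prove Theorem 3.2(ii) and (iii). For $r>\alpha$, Karamata's theorem gives

$$E\min(1,|Z|/t)^r\le C_r\bar F(t)\qquad\text{for all }t>0. \tag{4.9}$$

With Lemma 4.5(ii), this yields $Q\le C\Lambda$. If $\alpha<1$, it also yields $\sum E_j|h(\xi_j/x)|\le C\Lambda(x)$. By (4.4), (J) implies (Q), and for $\alpha<1$ it implies (B\*). The sufficiency statements follow from Theorem 3.1(i).

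Next we show that (3.3) implies (J). Fix $K>1$. By Lemma 4.5(ii) and regular variation, $\Lambda^{(n)}(x)\le C_K\Lambda^{(n)}(2Kx)$.

Let $G=\{H^*\le Kx\}$, and note that $G\cap\{\tau_n\le j\}\in\mathcal F_j$. Apply Lemma 4.2 to the events $G\cap\{\tau_n\le j,\ |\xi_j|>2Kx\}$. Each of them forces $S^*>Kx$. Thus

$$E[1\wedge\Lambda^{(n)}(x)]\le P(H^*>Kx)+2C_K\,P(H^*\le Kx<S^*).$$

Since $H^*\le S^*$, relations (3.3) and (4.1) give

$$\ell_n\le mK^{-\alpha}+2C_KK^{-\alpha}(m-m_n).$$

Let $n\to\infty$ and then $K\to\infty$. This proves (J), and hence (iii).

Finally, assume (3.2). Then (3.3), (J) and (Q) hold, and $B_k(x)$ converges a.s. by (4.7). Applying (3.2) to the seminorm $\mathbf s\mapsto\sup_{k\ge n}|s_k-s_n|$ gives

$$\mathsf L\Big[P\Big(\sup_{k\ge n}|S_k-S_n|>x\Big)\Big]=E\sum_{j\ge n}w(A_j)\to0.$$

Apply Proposition 4.1 to the terms $\xi_jI\{j\ge n\}$. Their function $\Lambda$ is at most $\Lambda^{(n)}$, because $\tau_n\le n$. Combining the two estimates gives

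$$\lim_{n\to\infty}\mathsf L\Big[P\Big(\sup_{k\ge n}|B_k(x)-B_n(x)|>\delta\Big)\Big]=0.$$

By the Cauchy–Schwarz inequality, $\max_{k\le n}|B_k(x)|\le(nQ(x))^{1/2}$. So (B\*) follows from (Q). □

### 4.6. Conditions on the norms

**Proof of Corollary 3.1.** Let $\Lambda^\circ$ and $Q^\circ$ be computed from the scalar terms $a_j|Z_j|$. For that series the stopping times $\tau_n$ are unchanged, and (J) is (3.4).

Term by term, $\Lambda\le\Lambda^\circ$ and $Q\le Q^\circ$. If $\mu$ is full, Lemma 4.5(ii) gives the reverse inequalities up to a constant. By (4.3), (3.4) implies (J), and it is equivalent to (J) when $\mu$ is full.

Assume (3.4), so that (4.4) holds for $\Lambda^\circ$. For $\alpha<2$, (4.9) gives $Q^\circ\le C\Lambda^\circ$, and hence (Q). For $\alpha<1$ it gives $B^*\le C\Lambda^\circ$, and hence (B). For $\alpha>1$, (B) follows from Theorem 3.2(i).

It remains to check that (3.5) and (3.6) are each equivalent to (Q) for $Q^\circ$. Condition (3.5) says that $P(Q^\circ(x)>1)=o(\bar F(x))$. It extends to every level $\delta$ because

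$$Q^\circ(x)\le\eta^2Q^\circ(\eta x)+\Lambda^\circ(\eta x),\qquad0<\eta<1.$$

For $\alpha>2$, use regular variation of $\bar F$ and the bounds

$$U(1)\min\Big(1,x^{-2}\sum a_j^2\Big)\le Q^\circ(x)\le E|Z|^2\,x^{-2}\sum a_j^2.\qquad\square$$

**Proof of Proposition 3.1.** Consider tails of the form

$$\bar F(x)=\exp\Big(-\int_1^x\gamma(t)\,\frac{dt}{t}\Big),\qquad x\ge1,$$

where $\gamma\ge\alpha/2$ and $\gamma(t)\to\alpha$. Take $Z$ positive if $\alpha=1$ and symmetric otherwise. By Theorem 3.1(ii), (J), (Q) and (B) hold for every such $\gamma$.

Suppose that $\sum E(A_j^{\alpha-\varepsilon}+A_j^{\alpha+\varepsilon})=\infty$ for every $\varepsilon$. Put $\varepsilon_k=\alpha/(2k)$, and choose $n_k$ with

$$E\sum_{j<n_k}\max(A_j^{\alpha-\varepsilon_k},A_j^{\alpha+\varepsilon_k})\,I\{1/n_k\le A_j\le n_k\}>k.$$

Choose $x_k\uparrow\infty$ so that the intervals $[x_k/n_k,x_kn_k]$ are disjoint and $(x_k/n_k)^{\alpha/2}\ge n_k$. Let $\gamma=\alpha+\varepsilon_k$ on $[x_k/n_k,x_k)$, let $\gamma=\alpha-\varepsilon_k$ on $[x_k,x_kn_k]$, and let $\gamma=\alpha$ elsewhere.

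For $1/n_k\le a\le n_k$ we then have $\bar F(x_k/a)/\bar F(x_k)=\max(a^{\alpha-\varepsilon_k},a^{\alpha+\varepsilon_k})$ and $\bar F(x_k/a)\le1/n_k$. Hence $E[1\wedge\Lambda(x_k)]>k\bar F(x_k)$, contradicting (J). So the first line of (1.4) holds for some $\varepsilon$.

Now let $\alpha=1$ or $\alpha\ge2$. Put $r=\min(\alpha,2)$ and $Y=(\sum A_j^r)^{1/r}$. Since $|Z|\ge1$, condition (B) for $\alpha=1$, or (Q) for $\alpha\ge2$, gives $P(Y>x)=o(\bar F(x))$.

Suppose that $Y$ has no finite moment of order above $\alpha$. Then there are $1=x_0<x_1<\cdots\to\infty$ with $P(Y>x_k)\ge x_k^{-\alpha-1/k}$. Taking $\gamma=\alpha+1/k$ on $(x_{k-1},x_k]$ gives $\bar F(x_k)\le P(Y>x_k)$, a contradiction. This proves (1.4) for $\alpha>2$.

For $\alpha\in\{1,2\}$, take $\eta>0$ small, and put $\theta=\eta/\varepsilon$ and $q=(\alpha+\eta)/(\alpha-\eta)$. Two applications of Hölder's inequality give

$$E\Big(\sum A_j^{\alpha-\eta}\Big)^q\le\Big(E\sum A_j^{\alpha-\varepsilon}\Big)^{\theta q}(EY^s)^{1-\theta q},\qquad s=\frac{\alpha(1-\theta)q}{1-\theta q}.$$

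Since $s\to\alpha$ as $\eta\to0$, the right side is finite for small $\eta$. □

### 4.7. Auxiliary lemmas

The first lemma is a path version of Lemma 4.3 of Hult and Samorodnitsky (2008), for bounded coefficients.

**Lemma 4.1.** *Let $\mathbf H=(H_k)$. For $f$ as in (3.2),*

$$Ef(\mathbf H/x)/\bar F(x)\to E\sum_{j<\tau_n}\int f(e_j(A_jz))\,\mu(dz).$$

**Proof.** Let $f$ vanish on the ball of radius $2r$, and let $0<\eta<r/n^2$. Write $\mathbf H=\sum_{j<n}\mathbf y_j$, where $\mathbf y_j=e_j(\xi_j)I\{j<\tau_n\}$ has norm at most $n|Z_j|$.

Outside an event of probability $O(\bar F(x)^2)$, at most one of $|Z_0|,\dots,|Z_{n-1}|$ exceeds $\eta x$. In that case

$$\Big|f(\mathbf H/x)-\sum_{j<n}f(\mathbf y_j/x)\Big|\le\mathrm{Lip}(f)\,n^2\eta\,I\Big\{\max_{j<n}|Z_j|>rx/n\Big\}.$$

Each ratio $Ef(\mathbf y_j/x)/\bar F(x)$ has the required limit, by conditioning on $\mathcal F_j$, (1.2) and bounded convergence. Now let $\eta\to0$. □

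**Lemma 4.2.** *Let $G_j\in\mathcal F_{j+1}$, $G=\bigcup G_j$ and $\Gamma=\sum P_j(G_j)$. Then*

$$\tfrac12P(G)\le E[1\wedge\Gamma]\le2P(G).$$

**Proof.** This is a standard stopping argument. With $\Gamma_j=\sum_{i\le j}P_i(G_i)$,

$$P(G)\le P(\Gamma>1)+E\sum P_j(G_j)I\{\Gamma_j\le1\}\le2E[1\wedge\Gamma].$$

The variable $\Gamma'=\sum_jP_j(G_j)I\{\text{no }G_i\text{ with }i<j\text{ occurs}\}$ has mean $P(G)$, and it equals $\Gamma$ outside $G$. So $1\wedge\Gamma\le\Gamma'+I_G$, which gives the other bound. □

**Lemma 4.3.** *Let $g\ge0$ be bounded and measurable, with $\mathsf L[g]<\infty$. Let $\kappa\ge0$ satisfy $\int_0^\infty\kappa(t)\max(t^{-\alpha-\eta},t^{-\alpha+\eta})\,dt<\infty$ for some $\eta>0$. Then*

$$\mathsf L\Big[\int_0^\infty\kappa(t)g(tx)\,dt\Big]\le\mathsf L[g]\int_0^\infty\kappa(t)t^{-\alpha}\,dt.$$

**Proof.** We have $g\le C\bar F$ on $(0,\infty)$. Since $\bar F$ is bounded, Potter's bound $\bar F(tx)/\bar F(x)\le C\max(t^{-\alpha-\eta},t^{-\alpha+\eta})$ holds for all $x\ge1$ and $t>0$. Apply the reverse Fatou lemma. □

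For expectations, this lemma is used through the formula $E\psi(Y/x)=\int_0^\infty\psi'(t)P(Y>tx)\,dt$.

**Lemma 4.4.** *Let $\xi_j$ be any $\mathcal F_{j+1}$-measurable random vectors. Put $V=(\sum|\xi_j|^2)^{1/2}$ and $v=\mathsf L[P(V>x)]$. Then*

$$\mathsf L[E(1\wedge\Lambda(x))]\le2v,\qquad\mathsf L[P(Q(x)>\delta)]\le C_{\alpha,\delta}\,v.$$

**Proof.** The first bound follows from Lemma 4.2. For the second, let

$$t_j=|h(\xi_j/x)|^2\,I\Big\{\sum_{i<j}|\xi_i|^2\le x^2\Big\}.$$

Then $\sum t_j\le\min(2,V^2/x^2)$, and $\sum E_jt_j=Q(x)$ on $\{V\le x\}$. By (BDG2) with $q=1+\alpha/2$,

$$P(Q(x)>\delta)\le P(V>x)+C\delta^{-q}E\min(1,V/x)^{\alpha+2}.$$

Lemma 4.3 completes the proof. □

**Lemma 4.5.** *Let $Z'$ be an independent copy of $Z$. The following bounds hold for all nonzero $d\times p$ matrices $a$ and all $t>0$, with $C$ independent of $a$ and $t$.*

*(i) If the affine hull of the support of $Z$ contains the origin, then*
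$$P(|aZ|>t)\le C\,P(|a(Z-Z')|>t/C).$$

*(ii) If $\mu$ is full, then $\bar F(t/\|a\|)\le C\,P(|aZ|>t)$.*

**Proof.** (i) The affine hull is a linear subspace. Restricting $a$ to it and rescaling, we may assume that the hull is $\mathbb R^p$ and that $\|a\|=1$. No such $a$ has $a(Z-Z')=0$ a.s. By compactness, there is $c>0$ with $P(|a(Z-Z')|>c)\ge c$ for all such $a$.

Choose $r$ with $P(|Z|\le r)\ge1/2$. For $t\ge2r$,

$$P(|a(Z-Z')|>t/2)\ge\tfrac12P(|aZ|>t).$$

For $t<2r$, we have $P(|a(Z-Z')|>ct/(2r))\ge c$. These two bounds give the claim.

(ii) Again let $\|a\|=1$. If $a_k\to a$ and $t_k\to\infty$, then (1.2) gives, for every $K$,

$$\liminf_k P(|a_kZ|>t_k)/\bar F(t_k)\ge\mu\{z:|az|>2,\ |z|<K\}.$$

The right side is positive for large $K$, because $\mu$ is full. By compactness, the claim holds for all $t\ge t_0$, for some $t_0$. For $t<t_0$, use $P(|aZ|>t)\ge\bar F(t_0)/C$. □
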